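\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\F}{\mathcal F}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[PMT with arbitrary ends via Neumann eigenvalues]{Positive mass theorem with arbitrary ends via Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem, including rigidity, for asymptotically flat manifolds with arbitrary ends in dimensions three to seven. The Poincar\'e inequality turns the sign of the mass into the sign of a Neumann eigenvalue on a compact domain. The proof uses no density theorem and no conformal deformation, and it solves no partial differential equation on a noncompact manifold.
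\end{abstract}
\maketitle

\section{Introduction}

According to the {\it positive mass theorem}, Euclidean space is the only complete asymptotically flat manifold with nonnegative scalar curvature whose ADM mass fails to be positive. It is due to Schoen and Yau \cite{SY79,SY81,Schoen89} in dimensions up to seven and to Witten \cite{Witten81} for spin manifolds. Schoen and Yau expected that only the end where the mass is measured needs to be asymptotically flat. This leads to the following class of manifolds. Throughout the paper, manifolds are smooth and connected unless we say otherwise, and $n\geq 3$.

\begin{definition}\label{Def: AF}
Let $(M,g)$ be a complete Riemannian $n$-manifold without boundary and let $\mathcal E$ be one of its ends. We call $(M,g,\mathcal E)$ {\it asymptotically flat with arbitrary ends} if there are coordinates $x:\mathcal E\to\mathbb R^n-\bar B_1$ such that
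\begin{itemize}
\item for some $\tau>\frac{n-2}{2}$ we have, as $r=|x|\to\infty$,
\begin{equation}\label{Eq: decay}
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial\partial g_{ij}|=O(r^{-\tau});
\end{equation}
\item the scalar curvature $R=R(g)$ is integrable on $\{r\geq 2\}$.
\end{itemize}
\end{definition}

The {\it ADM mass} of $(M,g,\mathcal E)$ is
$$
m=\lim_{s\to\infty}\frac{1}{2(n-1)|\mathbb S^{n-1}|}\int_{\{r=s\}}(g_{ij,j}-g_{jj,i})\,\mathrm d\sigma^i,
$$
where $\mathrm d\sigma^i$ is the Euclidean normal area element. By Bartnik \cite{Bartnik86} and Chru\'sciel \cite{Chr86}, this limit exists and is the same for all coordinates as in Definition \ref{Def: AF}. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{Thm: main}
Let $3\leq n\leq 7$ and let $(M,g,\mathcal E)$ be asymptotically flat with arbitrary ends. If $R\geq 0$, then $m\geq 0$, and $m=0$ if and only if $(M,g)$ is isometric to Euclidean space.
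\end{theorem}

\begin{remark}
This contains the main theorem of Zhu \cite[Theorem 1.2]{Zhu23}, where it is assumed that $\tau=n-2$ and that $0\leq R\leq Cr^{-q}$ in $\mathcal E$ for some $q>n$.
\end{remark}

Lesourd, Unger and Yau \cite{LUY} proved the inequality $m\geq 0$ for asymptotically Schwarzschild ends. General asymptotics and rigidity were obtained by Zhu \cite{Zhu23}, by Chen, Liu, Shi and Zhu \cite{CLSZ}, and, under Sobolev decay, by Lee, Lesourd and Unger \cite{LLU}. For spin manifolds see \cite{BC05,CZ}. The recent works \cite{BHHSZ,BW,BZ} deal with the singularities that appear above dimension seven, which we do not consider.

The proofs in \cite{Zhu23,CLSZ,LLU} pass through a density theorem. One solves a Schr\"odinger equation on $M$, finds the expansion of the solution in $\mathcal E$, and controls it on the other ends so that the conformal metric stays complete. In \cite{Zhu23} this is followed by Lohkamp's deformation \cite{Lohkamp99} and by the theorem of Chodosh and Li \cite{CL} that $T^n\sharp X$ has no complete metric of positive scalar curvature. Rigidity then takes two further conformal deformations.

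We avoid all these conformal deformations. On a compact domain $D$, consider the first Neumann eigenvalue $\lambda(D)$ of $-4\Delta+R$. Cut $g$ off to the Euclidean metric across the annulus $A_s=\{s\leq r\leq 2s\}$. The total scalar curvature of $A_s$ is then $-2(n-1)|\mathbb S^{n-1}|m+o(1)$. By the Poincar\'e inequality, replacing $R$ by its average on $A_s$ costs only $O(s^{n-2-2\tau})=o(1)$. So $m<0$ gives $\lambda(A_s)>0$ at once, and soap bubbles show that this is impossible. The same argument, with one more elementary estimate, shows that if $m\leq0$ and $R\geq0$ outside a compact domain $K$, then $\lambda(K)\leq 0$ (Proposition \ref{Prop: key}). Both parts of Theorem \ref{Thm: main} follow from this statement in a few lines.

To our knowledge, this direct passage from the mass to an eigenvalue is new. The other ingredients are not. The cutoff and its flux computation come from the density theorem of \cite{SY81}, and closing up a Euclidean end with a torus is Lohkamp's idea \cite{Lohkamp99}. The operator $-4\Delta+R$ is Perelman's \cite{Perelman}. It was related to the mass by Haslhofer \cite{Haslhofer}, and Brendle and Wang \cite{BW} also use a quadratic form as their curvature hypothesis. Varying the metric to raise a Neumann eigenvalue goes back to Kazdan \cite{Kazdan82} and is used in \cite{Zhu23}. Proposition \ref{Prop: torus} is a spectral variant of the Chodosh--Li theorem, proved by the descent of Schoen and Yau \cite{SY79b} with Gromov's $\mu$-bubbles \cite{Gromov}. Closely related statements appear in \cite{ChuZhu}, \cite[Theorems 1.20 and 1.21]{CS} and \cite[Theorem B]{BZ}.

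We include the proof of Proposition \ref{Prop: torus}, so no case of the positive mass theorem or of the Geroch conjecture is assumed. Apart from textbook facts and the invariance of the mass, we quote only the existence of smooth $\mu$-bubbles (Lemma \ref{Lem: bubble}).

Section \ref{Sec 2} contains the averaging lemma and the topological obstruction. Theorem \ref{Thm: main} is proved in Section \ref{Sec 3}.

\section{Preparation in analysis}\label{Sec 2}

A {\it domain} is a compact connected smooth submanifold of codimension zero, possibly with boundary. Every compact subset of a manifold without boundary lies in the interior of a domain. Integrals are taken with respect to the Riemannian measure of the metric in use, $|D|$ is the volume of $D$, and $\fint$ denotes the average. We write
$$
\F_D(u)=\int_D\left(4|\nabla u|^2+Ru^2\right),\qquad
\lambda(D)=\lambda(D,g)=\inf_{0\neq u\in C^\infty(D)}\frac{\F_D(u)}{\int_Du^2}.
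$$
On a domain the infimum is attained by a first Neumann eigenfunction, which is smooth and positive. Two facts will be used repeatedly. First, for domains $K\subset K'$,
\begin{equation}\label{Eq: enlarge}
\lambda(K)>0\ \text{ and }\ R\geq 0\text{ on }K'-K\quad\Longrightarrow\quad\lambda(K')>0,
\end{equation}
because the first eigenfunction $u$ of $K'$ satisfies $\F_{K'}(u)\geq\F_K(u)>0$. Second, on a manifold $N$ without boundary, integration by parts gives, for smooth $w>0$ and $\phi\in C_c^\infty(N)$,
\begin{equation}\label{Eq: weight}
\F_N(w\phi)=\int_Nw^2\left(4|\nabla\phi|^2+S\phi^2\right),\quad\text{where}\quad S=R-\frac{4\Delta w}{w}.
\end{equation}

Let $P=P(D,g)$ be the best constant in the $L^1$ Poincar\'e inequality
$$
\inf_{c\in\mathbb R}\int_D|v-c|\leq P\int_D|\nabla v|,\qquad v\in C^\infty(D).
$$
It is finite, it scales like a length, and it changes by a bounded factor when $g$ is replaced by a uniformly equivalent metric.

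\begin{lemma}\label{Lem: average}
For a domain $D$, put
$$
\beta(D,g)=\int_DR-4P^2|D|\sup_DR^2.
$$
Then every $u\in C^\infty(D)$ satisfies
$$
\int_D\left(|\nabla u|^2+Ru^2\right)\geq\beta(D,g)\fint_Du^2.
$$
In particular, $\beta(D,g)>0$ implies $\lambda(D,g)>0$.
\end{lemma}

\begin{proof}
Let $\bar R=\fint_DR$ and $\kappa=\sup_D|R|$. For every constant $c$,
$$
\int_D(R-\bar R)u^2=\int_D(R-\bar R)(u^2-c)\geq-2\kappa\int_D|u^2-c|.
$$
The Poincar\'e inequality for $v=u^2$ therefore gives
$$
\int_D(R-\bar R)u^2\geq-4P\kappa\int_D|u||\nabla u|\geq-\int_D|\nabla u|^2-4P^2\kappa^2\int_Du^2.\qedhere
$$
\end{proof}

The next lemma is \cite[Proposition 12]{CL}; see also \cite[Section 5.1]{Gromov} and \cite[Proposition 2.1]{Zhu21}. It is the only source of the restriction $n\leq7$.

\begin{lemma}\label{Lem: bubble}
Let $W$ be a compact Riemannian manifold of dimension $n\leq7$, whose boundary is the disjoint union of two nonempty closed hypersurfaces $\partial_-W$ and $\partial_+W$. Let $w>0$ be smooth on $W$. Let $h$ be smooth on the interior $\mathring W$, with $h\to\pm\infty$ at $\partial_\pm W$. Fix a collar $\Omega_0$ of $\partial_+W$. Then, among Caccioppoli sets $\Omega$ with $\Omega\triangle\Omega_0\Subset\mathring W$, the functional
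$$
\int_{\partial^*\Omega\cap\mathring W}w^2-\int_W(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})hw^2
$$
has a minimizer whose boundary in $\mathring W$ is a smooth closed hypersurface, possibly disconnected.
\end{lemma}

\begin{proposition}\label{Prop: torus}
Let $3\leq n\leq7$ and let $N$ be an oriented Riemannian $n$-manifold without boundary. Suppose that $(f,\rho):N\to T^{n-1}\times\mathbb R$ is a smooth proper map of nonzero degree with $|\nabla\rho|\leq1$. Then there is no $\epsilon>0$ such that
\begin{equation}\label{Eq: positivity}
\F_N(u)\geq\epsilon\int_{\{|\rho|\leq1\}}u^2\qquad\text{for all }u\in C_c^\infty(N).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. Suppose that \eqref{Eq: positivity} holds.

\smallskip
\noindent{\it Step 1: the choice of $h$ and $w$.} Take a smooth even function $\eta:\mathbb R\to[0,1]$ supported in $[-\frac12,\frac12]$ with $\eta(0)=1$. Let $\varphi$ be the maximal solution of
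$$
2\varphi'=\varphi^2+\epsilon\eta,\qquad\varphi(0)=0.
$$
It is odd and $\varphi'>0$. Since $(1/\varphi)'\leq-\frac12$ on the positive axis, $\varphi$ tends to $\pm\infty$ at some finite times $\pm\ell$. Choose $L\in(\ell,2\ell)$ such that $\pm L$ are regular values of $\rho$. Put $c=\ell/L\in(\frac12,1)$ and
$$
V=\epsilon\eta(c\rho)\ \text{ on }N,\qquad h=\varphi(c\rho)\ \text{ on }\{|\rho|<L\}.
$$
Then $V\leq\epsilon\mathbf 1_{\{|\rho|\leq1\}}$ and $2|\nabla h|\leq2c\varphi'(c\rho)<h^2+V$.

Let $W$ be a component of the compact manifold $\{|\rho|\leq L\}$ on which $(f,\rho)$ has nonzero degree. Then $f$ has nonzero degree on each of the hypersurfaces $\partial_\pm W=W\cap\{\rho=\pm L\}$. In particular they are nonempty.

Take a domain containing $W$ in its interior. Its boundary is nonempty because $N$ is noncompact. Let $w$ be the first Dirichlet eigenfunction of $-4\Delta+R-V$ on this domain, with $w>0$ in the interior. The eigenvalue is nonnegative by \eqref{Eq: positivity}. Hence $S=R-4\Delta w/w\geq V$ on $W$, and
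\begin{equation}\label{Eq: band}
S+h^2-2|\nabla h|>0\quad\text{in }\mathring W.
\end{equation}

\smallskip
\noindent{\it Step 2: the soap bubble.} Let $\Omega$ be the minimizer from Lemma \ref{Lem: bubble}. Its boundary in $\mathring W$ is homologous to $\partial_+W$ up to sign, so it has a component $\Sigma$ on which $f$ has nonzero degree. We claim that $\lambda(\Sigma)>0$ for the induced metric.

Let $\nu$ be the unit normal pointing out of $\Omega$, let $\II$ be the second fundamental form, and put $H=\operatorname{div}_\Sigma\nu$ and $\psi=2\log w$. The first variation gives $H+\partial_\nu\psi=h$. The second variation gives, for all $\phi\in C^\infty(\Sigma)$,
$$
\int_\Sigma w^2|\nabla_\Sigma\phi|^2\geq\int_\Sigma w^2\left(|\II|^2+\Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\partial_\nu h\right)\phi^2.
$$
Put $S_\Sigma=R_\Sigma-4\Delta_\Sigma w/w$. In terms of $\psi$,
$$
S=R-2\Delta\psi-|\nabla\psi|^2,\qquad S_\Sigma=R_\Sigma-2\Delta_\Sigma\psi-|\nabla_\Sigma\psi|^2.
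$$
The Gauss equation $2\Ric(\nu,\nu)=R-R_\Sigma+H^2-|\II|^2$ and the identity $\Delta\psi=\Delta_\Sigma\psi+H\partial_\nu\psi+\nabla^2\psi(\nu,\nu)$ yield
$$
2\left(|\II|^2+\Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)\right)=S-S_\Sigma+|\II|^2+(H+\partial_\nu\psi)^2.
$$
Together with \eqref{Eq: weight} on $\Sigma$ and \eqref{Eq: band}, this shows that for $\phi\not\equiv0$
$$
\F_\Sigma(w\phi)\geq\int_\Sigma w^2\left(2|\nabla_\Sigma\phi|^2+S_\Sigma\phi^2\right)\geq\int_\Sigma w^2\left(S+h^2-2|\nabla h|\right)\phi^2>0.
$$
The claim follows.

\smallskip
\noindent{\it Step 3: descent.} If $n=3$, then $\int_\Sigma R_\Sigma=\F_\Sigma(1)>0$. By the Gauss--Bonnet theorem $\Sigma$ is a sphere, which has no map of nonzero degree to $T^2$.

If $n\geq4$, pull back the covering $T^{n-2}\times\mathbb R\to T^{n-1}$ by $f|_\Sigma$. On some component $N'$ of the resulting cover of $\Sigma$, the lifted map $(f',\rho'):N'\to T^{n-2}\times\mathbb R$ is proper and has nonzero degree. The form $\mathrm d\rho'$ descends to $\Sigma$, so after multiplying $\rho'$ by a small constant we have $|\nabla\rho'|\leq1$. Now apply \eqref{Eq: weight} on $N'$, taking as weight the lift of the first eigenfunction of $\Sigma$. This gives $\F_{N'}(u)\geq\lambda(\Sigma)\int_{N'}u^2$ for all $u\in C_c^\infty(N')$, which contradicts the proposition in dimension $n-1$.
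\end{proof}

\section{Proof for Theorem \ref{Thm: main}}\label{Sec 3}

The following proposition takes the place of the density theorem and of Lohkamp's deformation. It assumes nothing about the sign of $R$ inside $K$.

\begin{proposition}\label{Prop: key}
Let $3\leq n\leq7$ and let $(M,g,\mathcal E)$ be orientable and asymptotically flat with arbitrary ends. If $m\leq0$ and $R\geq0$ outside a domain $K$, then $\lambda(K,g)\leq0$.
\end{proposition}

\begin{proof}
Suppose that $\lambda(K,g)>0$. Fix $r_0$ so large that $\{r\geq r_0\}$ misses $K$ and $\frac12\delta\leq g\leq2\delta$ there. By \eqref{Eq: enlarge} we may enlarge $K$ inside $M-\{r>r_0\}$ until $\{r=r_0\}$ is a component of $\partial K$. Below, $s>r_0$ is a large parameter, and all constants are independent of $s$.

\smallskip
\noindent{\it Step 1: cutting off.} Fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. Define
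$$
g^s=\delta+\zeta(r/s)(g-\delta)\quad\text{on }\{r\geq r_0\},
$$
and $g^s=g$ elsewhere. Then $\frac12\delta\leq g^s\leq2\delta$ on $\{r\geq r_0\}$, and $g^s$ satisfies \eqref{Eq: decay} uniformly in $s$. So on $A_s=\{s\leq r\leq2s\}$ we have
$$
R(g^s)=\partial_i(g^s_{ij,j}-g^s_{jj,i})+O(s^{-2\tau-2})=O(s^{-\tau-2}),
$$
and the volume element is $(1+O(s^{-\tau}))\,\mathrm dx$. Moreover $P(A_s,g^s)=O(s)$ and $|A_s|=O(s^n)$. The metric $g^s$ equals $g$ near the inner boundary of $A_s$ and $\delta$ near the outer one. Hence the divergence theorem gives
\begin{equation}\label{Eq: mass}
\begin{split}
\beta(A_s,g^s)&=-\int_{\{r=s\}}(g_{ij,j}-g_{jj,i})\,\mathrm d\sigma^i+O(s^{n-2-2\tau})\\
&=-2(n-1)|\mathbb S^{n-1}|\,m+o(1).
\end{split}
\end{equation}
Since $m\leq0$, there are positive numbers $\epsilon_s\to0$ with $\beta(A_s,g^s)\geq-\epsilon_s$. In the rest of the proof we use the metric $g^s$.

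\smallskip
\noindent{\it Step 2: positivity survives the cutoff.} On the domain $K_s=K\cup\{r_0\leq r\leq2s\}$ define
$$
E(u)=\F_K(u)+3\int_{\{r_0\leq r\leq2s\}}|\nabla u|^2.
$$
This is positive for $u\not\equiv0$. Since $R\geq0$ on $\{r_0\leq r\leq s\}$, Lemma \ref{Lem: average} gives
\begin{equation}\label{Eq: loss}
\F_{K_s}(u)\geq E(u)+\int_{A_s}\left(|\nabla u|^2+Ru^2\right)\geq E(u)-\epsilon_s\fint_{A_s}u^2.
\end{equation}
To bound the last term, note that $\int_Ku^2\leq\F_K(u)/\lambda(K)$ and that $R$ is bounded on $K$. So $\|u\|^2_{H^1(K)}\leq C\F_K(u)$, and the trace inequality gives $\int_{\{r=r_0\}}u^2\leq C\F_K(u)$. For $\theta\in\mathbb S^{n-1}$ and $r_0\leq r\leq2s$, the Cauchy--Schwarz inequality gives
$$
|u(r\theta)-u(r_0\theta)|^2\leq\frac{r_0^{2-n}}{n-2}\int_{r_0}^{2s}|\partial_tu(t\theta)|^2\,t^{n-1}\,\mathrm dt.
$$
Integrating in $\theta$, we get $\int_{\mathbb S^{n-1}}u(r\theta)^2\,\mathrm d\theta\leq CE(u)$ for all such $r$. Therefore $\fint_{A_s}u^2\leq CE(u)$. Now \eqref{Eq: loss} shows that $\F_{K_s}\geq\frac12E$ when $s$ is large. Fix such an $s$. Then $\lambda(K_s,g^s)>0$.

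\smallskip
\noindent{\it Step 3: closing up.} The metric $g^s$ is Euclidean on $\{r\geq2s\}$. Remove from $M$ the part of $\mathcal E$ where $\max_{i<n}|x^i|>3s$, and identify the opposite faces $\{x^i=\pm3s\}$ for each $i<n$. We obtain a complete orientable manifold $N\supset K_s$ without boundary, with $R\geq0$ outside $K_s$. In $N$, the region $\{r\geq2s\}$ has become the complement of a ball in the flat cylinder $T^{n-1}\times\mathbb R$, where $T^{n-1}=\mathbb R^{n-1}/6s\mathbb Z^{n-1}$.

Define a smooth map $f:N\to T^{n-1}$ by $f=(1-\zeta(r/s))(x^1,\dots,x^{n-1})$ where $r\geq s$, and by $f=0$ elsewhere. Let $d$ be the signed distance to the torus $\{x^n=-3s\}$, negative on the half-cylinder $\{x^n<-3s\}$ and positive on the other side. Since $N$ is complete, $(f,d)$ is proper. It is a diffeomorphism over $T^{n-1}\times(-\infty,0)$, so its degree is $\pm1$. Smoothing $d/2$ gives a function $\rho$ with $|\nabla\rho|\leq1$ and $|\rho-d/2|\leq1$. Then $(f,\rho)$ is properly homotopic to $(f,d)$ and also has degree $\pm1$.

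Choose a domain $K'\subset N$ containing $K_s$ and $\{|\rho|\leq1\}$. By \eqref{Eq: enlarge} we have $\lambda(K')>0$, and for all $u\in C_c^\infty(N)$
$$
\F_N(u)\geq\F_{K'}(u)\geq\lambda(K')\int_{\{|\rho|\leq1\}}u^2.
$$
This contradicts Proposition \ref{Prop: torus}.
\end{proof}

\begin{remark}
For the inequality $m\geq0$ alone, Step 2 is not needed. If $R(g)\geq0$ and $m<0$, then \eqref{Eq: mass} and Lemma \ref{Lem: average} give $\lambda(A_s,g^s)>0$ for large $s$, and Step 3 applies with $A_s$ in place of $K_s$.
\end{remark}

\begin{proof}[Proof for Theorem \ref{Thm: main}]
Euclidean space has zero mass in any admissible coordinates, by the invariance of the mass. So it suffices to show that $R\geq0$ and $m\leq0$ force $(M,g)$ to be Euclidean.

We first prove that $\Ric\equiv0$. For this we may assume that $M$ is orientable, because $\mathcal E$ is simply connected and lifts isometrically to the orientation cover. Let $K$ be any domain and let $u>0$ be its first eigenfunction. Proposition \ref{Prop: key} gives $\int_KRu^2\leq\F_K(u)\leq0$, so $R=0$ on $K$. Thus $R\equiv0$ on $M$.

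Now let $k$ be a symmetric $2$-tensor with compact support in the interior of a domain $K$, and put $g_t=g+tk$ for small $|t|$. This metric is complete, has mass $m$, and is scalar flat outside $K$. Proposition \ref{Prop: key} gives $\lambda(K,g_t)\leq0$, so $\beta(K,g_t)\leq0$ by Lemma \ref{Lem: average}. On the other hand, $\sup_K|R(g_t)|=O(|t|)$ and $P(K,g_t)=O(1)$. Since $R(g)\equiv0$, the first variation of the total scalar curvature gives
$$
0\geq\beta(K,g_t)=-t\int_K\langle\Ric(g),k\rangle\,\mathrm d\mu_g+O(t^2).
$$
This holds for both signs of $t$, so the integral vanishes. As $k$ is arbitrary, $\Ric\equiv0$.

Finally, fix a point $p$ of the original manifold $M$. Since $g_{ij}\to\delta_{ij}$ in $\mathcal E$, the part of the geodesic ball $B_a(p)$ lying in $\mathcal E$ already has volume $(1+o(1))\omega_na^n$ as $a\to\infty$, where $\omega_n$ is the volume of the Euclidean unit ball. By the equality case of the Bishop--Gromov comparison theorem, $(M,g)$ is isometric to $\mathbb R^n$.
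\end{proof}

\end{document}
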